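\documentclass[a4paper]{amsart}

\title{Minor exclusion and ubiquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Andreae's ubiquity conjecture says that a graph containing arbitrarily many disjoint minors of a connected, locally finite graph $G$ contains infinitely many. We prove the conjecture for every $G$ with finitely many ends, and more generally for every $G$ whose linear ends are isolated.

We also show that the conjecture for graphs with countably many ends would imply that the minor-closed classes of finite graphs are well-quasi-ordered by inclusion.
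\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \emph{ubiquitous} if every graph which contains $n$ disjoint $G$-minors for all $n\in\mathbb N$ contains infinitely many disjoint $G$-minors. Finite graphs are ubiquitous, since their minors can be picked greedily. Halin proved that the ray and the double ray are ubiquitous \cite{Hal65,Hal70}. Andreae found an uncountable graph which is not, and proposed what has become one of the best-known problems on infinite graphs; see also \cite[Ch.~8]{Die}.

\begin{conjecture}[Andreae \cite{And02}]\label{conj}
Every connected, locally finite graph is ubiquitous.
\end{conjecture}

Andreae verified this for several tree-like classes, including graphs whose blocks are finite \cite{And13}. The strongest results known to us are those of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen \cite{BII,BIII}. They prove the conjecture for graphs with an `extensive' tree-decomposition, and deduce it for graphs of finite tree-width and for graphs with finitely many ends, \emph{all of them thin}. They also prove it for the half-grid, and for graphs with no linear end (defined below), such as the full grid. Carmesin showed that connectedness cannot be dropped \cite{Car23}.

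These results leave the conjecture open even for one-ended graphs. The difficult case is a thick end which resembles the half-grid but carries non-planar decorations. Our main theorem settles the one-ended case, and indeed allows any finite number of ends.

\begin{alphtheorem}\label{thm:finite}
Every connected, locally finite graph with finitely many ends is ubiquitous.
\end{alphtheorem}

Following \cite{BII}, call an end \emph{linear} if every finite set of disjoint rays in it can be listed as $R_1,\dots,R_n$ so that, whenever $i<j<l$, there do not exist infinitely many disjoint $R_i$--$R_l$ paths avoiding $R_j$. An end is \emph{isolated} if one finite vertex set separates it from all other ends. What we actually prove is the following common generalisation of Theorem~\ref{thm:finite} and the main theorem of \cite{BII}.

\begin{restatable}{alphtheorem}{main}\label{thm:main}
Let $G$ be a connected, locally finite graph in which every linear end is isolated. Then $G$ is ubiquitous.
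\end{restatable}

The method comes from MacManus's work on quasi-transitive graphs which are quasi-isometric to graphs with no infinite clique minor \cite{Mac26}. He localises a thick end to a single torso of the Diestel--Thomas decomposition \cite{DT99}, and then uses automorphisms to move away from the vortex of that torso, so that only planar structure remains. We apply this idea to the graph containing the $G$-minors. That graph need have no symmetry, but a large supply of disjoint minors serves equally well, because only boundedly many of them can keep returning to the vortex.

We do not prove Conjecture~\ref{conj} in full. Our proof uses the graph minor theorem, and the next theorem shows that the case of countably many ends would already require a strengthening of it.

\begin{restatable}{alphtheorem}{barrier}\label{thm:barrier}
Suppose that every connected, locally finite graph with countably many ends, all of them thin, is ubiquitous. Then the minor-closed classes of finite graphs are well-quasi-ordered by inclusion.
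\end{restatable}

To our knowledge, the conclusion of Theorem~\ref{thm:barrier} is open; see \cite{DK05,PPT}. Well-quasi-ordering was used as a tool for ubiquity in \cite{And13,BIII}, and Andreae built his counterexamples from antichains \cite{And02}.

\subsection{Outline}

Suppose that $\Gamma$ contains arbitrarily many disjoint $G$-minors but not infinitely many. Then $\Gamma$ has no infinite clique minor. As in \cite{And13,BI}, the $G$-minors concentrate at one end of $\Gamma$, and our hypothesis on $G$ lets us pass to a locally finite, one-ended subgraph $\Lambda$. We postpone this reduction to Section~\ref{sec:localise}.

In Sections~\ref{sec:vortex} and~\ref{sec:drawing} we show that most of the minors lie, apart from finitely many vertices, in a subgraph of $\Lambda$ which is planar up to finite `cells' attached at three or fewer vertices. In Section~\ref{sec:wiring} we use the graph minor theorem to show that nearly all the cells they use can be found again between any two consecutive members of any finite family of rays. In Section~\ref{sec:packing} we build infinitely many minors simultaneously. Each begins as a finite part of one of the given minors, and the rest is reassembled one cell at a time. Theorem~\ref{thm:barrier} is proved in Section~\ref{sec:barrier}.

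\section{Preliminaries}

\subsection{Graphs and minors}

We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $K_\omega$ for the countably infinite clique. One graph is \emph{almost contained} in another if all but finitely many of its vertices lie there. A family of subgraphs is \emph{rich} if it has $n$ pairwise disjoint members for every $n$. Richness survives discarding the members which meet a given finite set, or discarding any subfamily which is not rich.

A \emph{model} of $G$ in $\Gamma$ assigns disjoint connected \emph{branch sets} in $\Gamma$ to the vertices of $G$, so that adjacent vertices receive adjacent sets. If $G$ is locally finite, the branch sets can be shrunk to finite trees. The union of these trees with one edge for each edge of $G$ is called a \emph{copy} of $G$. A copy is locally finite. Its ends correspond to those of $G$, and an isolated or non-linear end of $G$ gives an end of the same kind in the copy.

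We need the graph minor theorem for rooted graphs.

\begin{theorem}[Robertson--Seymour \cite{RS04,RS10}]\label{thm:wqo}
Fix $r$, and let $P_1,P_2,\dots$ be finite graphs, each with a list of $r$ distinct roots. Then for some $i<j$ there is a model of $P_i$ in $P_j$ in which, for each $s$, the branch set of the $s$th root of $P_i$ contains the $s$th root of $P_j$.
\end{theorem}

We then write $P_i\preceq P_j$. By Ramsey's theorem, every such sequence has an infinite $\preceq$-increasing subsequence.

\subsection{Ends}

An end is \emph{thick} if it contains arbitrarily many disjoint rays, and \emph{thin} otherwise. For us, a \emph{one-ended} graph is always connected and locally finite, and it is called thick if its end is. Deleting a finite set from a one-ended graph leaves a single infinite component, which is cofinite. Hence any two infinite vertex sets are joined by infinitely many disjoint paths.

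We use two standard facts about locally finite graphs \cite[Ch.~8]{Die}. By Menger's theorem and compactness, the maximum number of disjoint rays starting in a finite set equals the minimum size of a vertex set meeting all rays which start there. Also, for every infinite vertex set $W$ in a connected, locally finite graph there is a \emph{comb}: a ray with infinitely many disjoint, possibly trivial, paths to $W$, called its teeth.

\begin{lemma}\label{lem:finite}
In a thick one-ended graph, each vertex $x$ lies in only finitely many finite connected sets $A$ with $|N(A)|\leq a$, for any fixed $a$.
\end{lemma}

\begin{proof}
Otherwise take a pointwise convergent sequence of distinct such sets $A_i$, and let $A$ be the component of $x$ in the limit. Then $A$ is infinite and $|N(A)|\leq a$, so $A$ is cofinite. Thus $A$ meets $a+1$ disjoint rays, and so does $A_i$ for large $i$. Each of these rays contains a vertex of $N(A_i)$, a contradiction.
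\end{proof}

\subsection{Torsos and traces}

For $B\subseteq V(\Lambda)$, the \emph{torso} $\Lambda\langle B\rangle$ is the graph on $B$ in which two vertices are adjacent if $\Lambda$ contains a path between them with no inner vertex in $B$. The \emph{trace} of a subgraph $J$ is $V(J)\cap B$. Connected subgraphs meeting $B$ have connected traces in the torso, and if two such subgraphs are disjoint and adjacent then so are their traces.

We call $B$ a \emph{skeleton} if all components of $\Lambda-B$ are finite. In that case the trace of a ray, taken in its natural order, is a ray of the torso. The torso of a thick one-ended graph at a skeleton is again thick and one-ended.

\subsection{Excluding an infinite clique}

Diestel and Thomas showed that a graph with no $K_\omega$ minor has a tree-decomposition of finite adhesion whose torsos are planar apart from finitely many vertices and at most one vortex \cite[Thm.~3.2]{DT99}. A thick end is carried by a node of this decomposition \cite[Lem.~2.12]{Mac26}. If the graph is one-ended, the bag at that node is a skeleton. This gives the following statement.

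\begin{theorem}\label{thm:DT}
Let $\Lambda$ be a thick one-ended graph with no $K_\omega$ minor. There are a skeleton $B^*$, a finite set $X_0\subseteq B^*$ and an integer $w\geq1$ such that $\Pi:=\Lambda\langle B^*\rangle-X_0$ is a subgraph of a union $\Pi_0\cup\Pi_1$ with the following properties.
\begin{enumerate}
\item The graph $\Pi_0$ is drawn in a closed disc, and meets the boundary exactly in $U:=V(\Pi_0)\cap V(\Pi_1)$. We order $U$ linearly along the boundary.
\item There are sets $\beta(u)\subseteq V(\Pi_1)$, for $u\in U$, with $u\in\beta(u)$ and $|\beta(u)|\leq w$. Each vertex and each edge of $\Pi_1$ lies in one of them, and $\{u:x\in\beta(u)\}$ is an interval of $U$ for every vertex $x$.
\end{enumerate}
\end{theorem}

The graph $\Pi_1$ is the \emph{vortex}. We put $W:=V(\Pi_1)\cap V(\Pi)$.

\section{Leaving the vortex behind}\label{sec:vortex}

From here until the end of Section~\ref{sec:packing}, $\Lambda$ is a thick one-ended graph with no $K_\omega$ minor. This section proves the following counterpart of \cite[Thm.~3.1]{Mac26}.

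\begin{proposition}\label{prop:escape}
There are a thick one-ended induced subgraph $\Phi\subseteq\Lambda$, a skeleton $B_0$ of $\Phi$ and an integer $c\geq1$ with the following properties.
\begin{enumerate}
\item The torso $\Phi\langle B_0\rangle$ is planar.
\item In any family of disjoint infinite connected subgraphs of $\Lambda$, all but at most $c$ are almost contained in $\Phi$.
\item Let $Q\subseteq\Phi$ be finite, connected and meet $B_0$. Consider disjoint infinite connected subgraphs of $\Lambda-Q$, each containing a vertex of $\Phi$ adjacent to $Q$. All but at most $c$ of them lie in $\Phi$ and have no neighbour outside $\Phi$.
\end{enumerate}
\end{proposition}

We keep the notation of Theorem~\ref{thm:DT}. The first lemma plays the role of \cite[Lem.~3.2]{Mac26}, and its tree-width estimate is a simple case of an argument of Grohe \cite{Gro03}.

\begin{lemma}\label{lem:return}
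There are at most $3w$ disjoint connected subgraphs of $\Lambda-X_0$ which each meet $W$ in an infinite set.
\end{lemma}

\begin{proof}
Suppose there are $m$. Take a comb with teeth ending in $W$ in each, and partition every comb into finite connected \emph{pieces}, each meeting $W$. Using one-endedness, choose successively disjoint finite connected sets $Q_1,\dots,Q_m$ in $\Lambda-X_0$, each of which meets all the combs and contains every piece it meets. Distribute the remaining vertices of $Q_j$ among the pieces in $Q_j$, keeping the pieces connected. Contract the pieces, and retain a finite connected part of each comb meeting all the $Q_j$.

The resulting finite graph $F$ has two families of $m$ disjoint connected sets, with every set of the first meeting every set of the second. The unions of one set from each family form a bramble of order at least $m$, so $\operatorname{tw}(F)\geq m-1$. Taking traces gives a model of $F$ in $\Pi$ whose branch sets are finite and meet $W$.

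In each branch set, cover the vertices outside $W$ by disjoint trees in $\Pi_0$, each having exactly one vertex in $W$. This vertex lies in $U$. Contract each tree onto it. We obtain a finite graph $F'$ on a subset of $W$ which has $F$ as a minor, and whose edges are edges of $\Pi_1$ or pairwise non-crossing chords between vertices of $U$.

Choose a finite set $U'\subseteq U$ containing $V(F')\cap U$ such that the sets $\beta(u)$, for $u\in U'$, cover all vertices and vortex edges of $F'$. The chords, together with the path through $U'$ in order, form an outerplanar graph. Take a tree-decomposition of it with bags of size at most three, and replace each $u$ by $\beta(u)\cap V(F')$. This is a tree-decomposition of $F'$, because $\{u\in U':x\in\beta(u)\}$ is a subpath for each $x$. Hence $m-1\leq 3w-1$.
\end{proof}

\begin{lemma}\label{lem:tripod}
Let $Q,Q',J_1,\dots,J_m$ be disjoint connected subgraphs of $\Lambda-X_0$, all meeting $B^*$. Suppose that $Q$ and $Q'$ avoid $W$, and that each $J_i$ is adjacent to both of them and meets $W\cup N(W)$. Then $m\leq 2w+4$.
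\end{lemma}

\begin{proof}
By passing to traces we may work in $\Pi$, and we may assume that all the subgraphs are finite trees. Adding a vertex adjacent to all of $U$ leaves $\Pi_0$ planar. So at most two of the $J_i$ avoid $W$, as three would give a $K_{3,3}$ minor with $Q$, $Q'$ and the new vertex.

We may assume that at least three of the $J_i$ meet $W$. For each of these, take a path from $Q$ through $J_i$, stopping at its first vertex $u_i$ in $W$. This path lies in $\Pi_0$, and $u_i\in U$. Together with $Q$, these paths form a tree which cuts the disc into regions, one of which contains $Q'$. So there are $a,b$ and a $u_a$--$u_b$ path $P$ in $\Pi_0$, with vertices in $Q\cup J_a\cup J_b$, which has $Q'$ on one side and all other $u_i$ on the other.

Assign a side of $P$ to every vertex outside $P\cup\beta(u_a)\cup\beta(u_b)$. A vertex of $\Pi_0$ gets the side on which it is drawn, and a vertex $x\in W$ gets the side containing $\{u:x\in\beta(u)\}$. The two rules agree on $U$, and adjacent vertices get the same side. Each remaining $J_i$ avoids $P$ and joins $u_i$ to $Q'$, so it meets $\beta(u_a)\cup\beta(u_b)$. There are therefore at most $2w$ of them.
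\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
By thickness and Lemma~\ref{lem:return}, some ray avoids $X_0\cup W$. Suppose that, for some finite $Y$, the graph $\Lambda-(X_0\cup W\cup Y)$ has two infinite components. They are joined by infinitely many disjoint paths avoiding $X_0\cup Y$. The interior of each path meets $W$, contrary to Lemma~\ref{lem:tripod}. So $\Lambda-(X_0\cup W)$ has a unique infinite component $\Phi$, and $\Phi$ is one-ended. The set $B_0:=B^*\cap V(\Phi)$ is a skeleton of $\Phi$ whose torso is contained in $\Pi_0$. This proves (1).

Put $c:=|X_0\cup N(X_0)|+5w+4$. If $J$ is connected, avoids $X_0$ and meets $W$ in a finite set, then $J-W$ has finitely many components, and the infinite ones lie in $\Phi$. Hence (2) follows from Lemma~\ref{lem:return}. In particular, $\Phi$ is thick.

For (3), discard the subgraphs which meet $X_0\cup N(X_0)$ or have infinitely many vertices in $W$. Let $J_1,\dots,J_m$ be remaining subgraphs which fail the conclusion. Each $J_i$ has a finite connected subgraph $J_i'$ which is adjacent to $Q$ and meets both $B^*$ and $W\cup N(W)$. Let $Q'$ be the infinite component of $\Phi-Q-\bigcup_iJ_i'$. As $J_i$ is almost contained in $\Phi$, we can extend $J_i'$ within $J_i-Q'$ until it is adjacent to $Q'$. Lemma~\ref{lem:tripod} gives $m\leq2w+4$.
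\end{proof}

\section{Drawing the flat part}\label{sec:drawing}

We now draw $\Phi$ in the plane and use the drawing to order its rays. The first step is the usual reduction along separations of order at most three.

\begin{lemma}\label{lem:tight}
There is a skeleton $B\subseteq B_0$ of $\Phi$ such that $M:=\Phi\langle B\rangle$ is planar and every nonempty finite subset of $B$ has at least four neighbours in $M$.
\end{lemma}

\begin{proof}
Enumerate the finite subsets of $B_0$. Given $B_i$, let $A$ be the first nonempty subset of $B_i$ which is connected and has at most three neighbours in $\Phi\langle B_i\rangle$, and put $B_{i+1}:=B_i\setminus A$. If there is no such set, we are done. The new torso is obtained by contracting $A$ to a vertex of degree at most three and replacing that vertex by a clique on its neighbours, so it is planar. The component of $\Phi-B_{i+1}$ containing $A$ is finite and has at most three neighbours.

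By Lemma~\ref{lem:finite}, the component of $\Phi-B_i$ containing a given vertex changes only finitely often. So $B:=\bigcap_iB_i$ is a skeleton, and the neighbourhood of each $v\in B$ in $\Phi\langle B_i\rangle$ is eventually its neighbourhood in $M$. All finite subgraphs of $M$ are therefore planar, and hence so is $M$. A finite connected set with at most three neighbours in $M$ would have been eligible at all large steps, and so would have been removed.
\end{proof}

The graph $M$ is one-ended and $4$-connected. Its Freudenthal compactification therefore embeds in the sphere \cite{RT02}. Placing the end at infinity, we fix a piecewise linear drawing of $M$ in the oriented plane in which each bounded set meets finitely many edges. By Lemma~\ref{lem:tight}, no triangle has a vertex inside it. Thus $M$ contains no $K_4$, and every component of $\Phi-B$ has at most three neighbours in $\Phi$.

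\begin{definition}[Cell]
Let $K$ be the vertex set of a nonempty clique of $M$. The \emph{cell} $\Phi_K$ consists of $K$, the components of $\Phi-B$ whose neighbourhood in $\Phi$ is exactly $K$, and the edges between these components and $K$. If $K$ is an edge of $\Phi$, we include this edge.
\end{definition}

The cells are finite, and each edge of $\Phi$ lies in exactly one.

An induced path or ray $P$ of $M$ is the trace of a path or ray in $\Phi$, called a \emph{lift}, obtained by routing edges through components of $\Phi-B$. The paths and rays that we lift will always be chosen to be induced. Each component used has two of its at most three neighbours on $P$. Hence disjoint paths have disjoint lifts. Likewise, a lift of $P$ avoids every ray of $\Phi$ whose trace avoids $P$, unless that ray starts in a component used by the lift.

The \emph{shadow} of a finite set $X\subseteq V(\Lambda)$ consists of $X\cap B$ and the neighbours in $B$ of all components of $\Phi-B$ which meet $X$. If $P$ avoids the shadow of $X$, then its lifts, and the components they use, avoid $X$.

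If $M$ has an unbounded face, fix a piecewise linear arc $\rho$ which starts at a vertex of $M$ and runs to infinity inside such a face. Otherwise, all references to $\rho$ should be ignored. Consider finitely many disjoint rays of $\Phi$. After an orientation-preserving homeomorphism of the plane, their traces and $\rho$ are radial half-lines outside a large disc. So they have an anticlockwise cyclic order, which depends only on their tails, and they divide the exterior of the disc into \emph{sectors}.

\begin{definition}[Bundle]
A \emph{bundle} is a list $(R_1,\dots,R_k)$ of disjoint rays in $\Phi$ such that $R_1,\dots,R_k,\rho$ occur in this cyclic order.
\end{definition}

\begin{lemma}\label{lem:bridge}
Any two consecutive rays of a bundle are joined by infinitely many disjoint paths in $\Phi$ avoiding its other rays. If all faces of $M$ are bounded, the same holds for the last and first rays.
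\end{lemma}

\begin{proof}
By lifting, it suffices to find paths of $M$ crossing the relevant sector arbitrarily far out. If $\rho$ exists, one-endedness gives paths between the two traces arbitrarily far out. They cannot cross $\rho$, so they cross the sector. If all faces are bounded, push a large circle onto the boundaries of the faces it meets. This gives a closed walk, arbitrarily far out, which winds around the origin and hence crosses every sector.
\end{proof}

We call these paths \emph{bridges}. A finite set $X\subseteq V(\Lambda)$ is \emph{adapted} to a bundle if
\begin{itemize}
\item $X\cap V(\Phi)$ is connected and contains the first vertex of $\rho$; and
\item each ray meets $X$ in an initial segment which contains a vertex of $B$ and is followed by a vertex of $B$.
\end{itemize}
Every finite set extends to an adapted one.

\begin{lemma}\label{lem:order}
Let $X$ be adapted to a bundle $(R_1,\dots,R_k)$. If the tails $R_j-X$ are replaced by disjoint rays in $\Phi-X$ with the same first vertices, the result is a bundle.
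\end{lemma}

\begin{proof}
Contract a spanning tree of $M[X\cap B]$ to a point. The traces and $\rho$ become arcs from this point to infinity which are otherwise disjoint. Their cyclic order at infinity is the order in which they leave the point, and this has not changed.
\end{proof}

The next lemma is a planar version of the linking and pebble-pushing arguments of \cite{BI,BII}.

\begin{lemma}\label{lem:link}
Let $(R_1,\dots,R_k)$ and $(S_1,\dots,S_n)$ be bundles with $n>k$, let $1\leq i_1<\dots<i_k\leq n$, and let $X$ be finite. There are disjoint rays $R_1',\dots,R_k'$ in $\Phi$ such that $R_j'$ begins with an initial segment of $R_j$, avoids $X$ after that segment, and shares a tail with $S_{i_j}$.
\end{lemma}

\begin{proof}
Enlarge $X$ to be adapted to the first bundle, and let $x_j$ be the first vertex of $R_j-X$. Replace the $S_i$ by tails avoiding $X$. For all $i,j$, choose $k$ disjoint $R_j$--$S_i$ paths in $\Phi-X$. Take a finite set $Y\subseteq V(\Phi)\setminus X$ which contains these paths and the segments of each $R_j$ from $x_j$ to them, and which meets each $S_i$ in an initial segment, ending at $y_i$ say.

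A set of fewer than $k$ vertices misses some $R_j$, some $S_i$ and one of the paths between them. So Menger's theorem gives $k$ disjoint paths in $\Phi[Y]$ from the $x_j$ to the $y_i$. Continue them along the $S_i$. By Lemma~\ref{lem:order}, we obtain a bundle.

A ray with a tail in $S_i$ can now be moved to an unoccupied neighbour of $S_i$ in the list, using a sufficiently distant bridge. If $\rho$ exists, the occupied positions are in increasing order, and such moves reach $i_1,\dots,i_k$. Otherwise they are in the correct cyclic order, and moves between $S_n$ and $S_1$ are also allowed. As $n>k$, we again reach the required positions.
\end{proof}

\section{Wiring finite graphs}\label{sec:wiring}

We will build our minors from finite parts, keeping a ray in reserve for each connection still to be made.

\begin{definition}[Realisation]
A \emph{gadget} is a finite graph $F$ with a list $(v_1,\dots,v_k)$ of vertices, its \emph{terminals}, in which repetitions are allowed. A \emph{realisation} of it is a model of $F$ in $\Lambda$ with finite branch sets, together with a bundle $(R_1,\dots,R_k)$ such that $R_j$ starts in the branch set of $v_j$ and has no other vertex in the model.
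\end{definition}

By Lemma~\ref{lem:link}, we can \emph{steer} the rays of a realisation onto any increasing sequence of positions in a larger bundle, without changing the model.

There are two operations on gadgets. A \emph{join} identifies two consecutive terminals and removes both entries from the list. An \emph{insertion} adds a disjoint gadget $P$ and places its list, as one block, at a chosen position in the old list. We say that an operation can be \emph{performed} on a realisation if the new gadget has a realisation in which each old branch set is contained in the corresponding new one.

A \emph{rotation} of $P$ is obtained by permuting its list cyclically. We call $P$ \emph{insertable} if, for every realisation and every position, the insertion of some rotation of $P$ can be performed there. An \emph{$r$-star}, for $r\geq1$, is a single vertex listed $r$ times.

\begin{lemma}\label{lem:moves}
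Every join can be performed, and every star is insertable. If $P$ is insertable, then any prescribed rotation of $P$ can be inserted at any position of any realisation.
\end{lemma}

\begin{proof}
For a join, take a bridge between the two rays which avoids the model. Merge the two branch sets with the bridge and the initial segments of the rays up to it.

For an $r$-star, steer the $k$ old rays into a bundle of $k+r$ rays, leaving $r$ consecutive rays free at the chosen position. Pass to tails of the free rays avoiding the realisation, and connect them by distant bridges. These bridges, with long enough initial segments of the tails, form the new branch set.

Finally, let $P$ have $r$ terminals. Insert $r$ nested $2$-stars, and then some rotation of $P$ in the middle. Joining the first terminal of $P$ to the entry on its left has the effect of moving that terminal to the end of the list of $P$. Repeat until the required rotation is reached, and discard the unused stars.
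\end{proof}

Let $H\subseteq\Lambda$. For every clique $K$ of $M$ meeting $H$, regard $H\cap\Phi_K$ as a gadget with terminals $K\cap V(H)$, listed anticlockwise around the triangle if there are three. These gadgets are the \emph{cells of $H$}. An infinite connected subgraph $H$ is \emph{good} if it is almost contained in $\Phi$ and all but finitely many of its cells are insertable.

\begin{proposition}\label{prop:good}
The infinite connected subgraphs of $\Lambda$ which are not good do not form a rich family.
\end{proposition}

\begin{proof}
Suppose they do. By Proposition~\ref{prop:escape}(2), there is a rich family of connected subgraphs $H$ which are almost contained in $\Phi$ and have infinitely many non-insertable cells. By Theorem~\ref{thm:wqo}, each such $H$ has a non-insertable cell $P_H$ with $P_H\preceq H\cap\Phi_K$ for infinitely many $K$. Choose a comb in $H\cap\Phi$ whose teeth end in such cliques $K$.

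For each $n$, take $2n+7$ disjoint members of the family, and arrange the rays of their combs as a bundle $(S_{-n-3},\dots,S_{n+3})$. Let $H_n$ be the member containing $S_0$. By Theorem~\ref{thm:wqo} again, one of the gadgets $P_{H_n}$, call it $P$, satisfies $P\preceq P_{H_n}$ for infinitely many $n$. We show that $P$ is insertable, which is a contradiction.

Take a realisation with $k$ rays and a position in its list. Choose $n>k$ with $P\preceq P_{H_n}$, and consider the corresponding bundle. Steer the rays before the chosen position onto rays $S_j$ with $j\leq-4$, and the others onto rays $S_j$ with $j\geq4$. From now on $S_j$ also denotes the trace of this ray.

Choose a finite set $X\subseteq B$ which contains the shadow of the model, the traces of the steered rays up to the points from which they follow the $S_j$, and the ends of all edges meeting the disc used to define the sectors. We also require $X$ to meet each $S_j$ in an initial segment. Put
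$$
M':=M-X-\bigcup_{|j|\geq4}S_j.
$$
The comb in $H_n$ avoids $S_{-1}$ and $S_1$, so all but finitely many of its teeth end strictly between them. Hence there are infinitely many cliques $K$ of $M'$ which lie in the closed sector from $S_{-1}$ to $S_1$ and satisfy $P\preceq H_n\cap\Phi_K$.

We claim that, for all but finitely many of these, $M'$ contains $|K|$ disjoint rays starting in $K$. If it does not, Menger's theorem gives a set $Y$ with $|Y|\leq2$ and a finite component $A$ of $M'-Y$ meeting $K$. Choose $a,b\in\{1,2,3\}$ such that $S_{-a}$ and $S_b$ avoid $Y$. Being a finite component, $A$ avoids both of these rays, so it lies strictly between them. Consequently $N_M(A)\subseteq X\cup Y$. By Lemma~\ref{lem:tight}, $A$ has at least four neighbours, so it contains a neighbour of $X$. Lemma~\ref{lem:finite} now leaves finitely many possibilities for $A$, and hence for $K$. This proves the claim.

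Take such a clique $K$, and lift the rays which start in $K\cap V(H_n)$. None of their edges has both ends in $K$, so the lifts meet $\Phi_K$ only in their first vertices. The lifts and $\Phi_K$ avoid the steered realisation. The lifts lie between $S_{-4}$ and $S_4$, and if there are three of them, their cyclic order is that of the triangle $K$. We have thus inserted a rotation of $H_n\cap\Phi_K$ at the chosen position. Since $P\preceq H_n\cap\Phi_K$, this also inserts a rotation of $P$.
\end{proof}

\section{Packing subgraphs of a one-ended graph}\label{sec:packing}

We can now prove the theorem on which our main results rest. The subgraphs in it need not resemble one another.

\begin{theorem}\label{thm:packing}
Let $\Lambda$ be a one-ended graph with no $K_\omega$ minor, and let $\mathcal H$ be a rich family of infinite connected subgraphs. For each $H\in\mathcal H$, let $Z_H\subseteq V(H)$ be finite. Then infinitely many members $H$ of $\mathcal H$ have pairwise disjoint models in $\Lambda$ in which every $z\in Z_H$ belongs to its own branch set.
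\end{theorem}

Richness makes $\Lambda$ thick, so the preceding sections apply. By Proposition~\ref{prop:good}, we may assume that every member of $\mathcal H$ is good. We first make room for a new member beside an existing realisation. The second paragraph of the proof is a form of the strong linking lemma of \cite{BI}.

\begin{lemma}\label{lem:room}
Let a realisation with $k\geq1$ rays be given. Without changing its model, we can choose its bundle $(R_1,\dots,R_k)$ and a member $H\in\mathcal H$ so that:
\begin{enumerate}
\item $H$ avoids the model, its shadow and the rays;
\item for $1\leq j<k$, only finitely many vertices of $V(H)\cap B$ lie in the sector from $R_j$ to $R_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a bundle $(S_1,\dots,S_n)$ with $n:=c+(2c+1)k$. For every set of $k$ positions, fix a way of steering the given rays onto them. Choose a set $X$, adapted to $(S_1,\dots,S_n)$, which contains the model and its shadow. We also require $X$ to contain each of the steered rays up to and including a vertex from which it follows some $S_i$. Let $s_i$ be the first vertex of $S_i-X$.

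Take $n^2+1$ disjoint members of $\mathcal H$ avoiding $X$ and the $s_i$. We claim that, for one of these members $H$, the graph $\Lambda-X-H$ contains disjoint rays $S_i'$ starting at the $s_i$. If $H$ fails, Menger's theorem gives a set $Y$ with $|Y|<n$ which meets every ray of this graph starting at an $s_i$. Some $S_i-X$ avoids $Y$, and so meets $H$. Until it does, it runs in a finite component of $\Lambda-X-H-Y$. Any other chosen member which meets this component must meet $Y$, since it is infinite and connected. So $H$ is among the first $n$ chosen members met by $S_i-X$. At most $n^2$ members fail, and the claim follows.

Put $Q:=\Phi[X\cap V(\Phi)]$. By Proposition~\ref{prop:escape}(3), all but at most $c$ of the $S_i'$ lie in $\Phi$. Discard the others. By Lemma~\ref{lem:order}, the remaining rays form a bundle in their original order. Call a sector between consecutive rays of this bundle \emph{occupied} if it contains infinitely many vertices of $V(H)\cap B$.

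Suppose that more than $2c$ sectors are occupied. The graph $H\cap\Phi$ has finitely many components, so each occupied sector contains infinitely many vertices of one of them. Extend this to a component $E$ of the graph obtained from $\Phi-Q$ by deleting the remaining rays $S_i'$. The traces of these rays, joined to a spanning tree of the trace of $Q$, divide the plane into regions, one for each sector that they determine. The trace of $E$ stays in one region. So distinct sectors give distinct components $E$, and $E$ can be adjacent only to the two rays bounding its sector. It is adjacent to at least one of them, since $\Phi$ is one-ended. It also has a neighbour outside $\Phi$, since $H$ is connected and is not contained in $E$. Taking every second occupied sector, and uniting its component with an adjacent ray, gives more than $c$ subgraphs which contradict Proposition~\ref{prop:escape}(3).

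Hence there are $k$ consecutive remaining rays with no occupied sector between them. Use the steering fixed for their positions until the rays leave $X$, and then follow the $S_i'$.
\end{proof}

A \emph{move} is a join, or the insertion of a rotation of an insertable gadget. By Lemma~\ref{lem:moves}, every move can be performed on every realisation. We next describe $H$ as a finite graph followed by moves.

\begin{lemma}\label{lem:sweep}
In the situation of Lemma~\ref{lem:room}, there are a finite nonempty subgraph $H_0\subseteq H$ containing $Z_H$, and two possibly empty lists $Y^-,Y^+$ of its vertices, with the following properties.
\begin{enumerate}
\item We can add $H_0$ to the realisation, with singleton branch sets, placing $Y^-$ before the old list and $Y^+$ after it.
\item There are two sequences of moves, one acting on the block $Y^-$ and one on the block $Y^+$, which in the limit extend $H_0$ to $H$. Each vertex of $H$ is involved in finitely many moves.
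\end{enumerate}
\end{lemma}

\begin{proof}
Put $H^\circ:=M[V(H)\cap B]$. Choose a large closed disc $\Delta$, in general position with respect to the drawing, outside which $\rho$ and the traces of the $R_j$ are radial. We require it to contain a vertex of $H^\circ$, and all vertices of $H^\circ$ in the sectors of Lemma~\ref{lem:room}(2). We also require it to contain the terminals of each cell of $H$ which is non-insertable, meets $Z_H$, or contains a neighbour in $H$ of $V(H)\setminus V(\Phi)$. As $H$ is good, these are finitely many conditions. Outside $\Delta$, the vertices of $H^\circ$ lie in the sector from $\rho$ to $R_1$ or the sector from $R_k$ to $\rho$. If there is no $\rho$, there is just one such sector, and $Y^-$ will be empty.

Let $F$ consist of the vertices of $H^\circ$ in $\Delta$ and the ends of the edges of $H^\circ$ which meet $\Delta$. By Menger's theorem, there are disjoint rays in $H^\circ$ starting in $F$, and a set $Y$ with one vertex on each, such that $Y$ meets every ray of $H^\circ$ starting in $F$. Let $A$ be the union of the components of $H^\circ-Y$ which meet $F$. It is finite, and each of our rays avoids $A\cup Y$ after its vertex in $Y$.

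Call the vertices of $H^\circ-(A\cup Y)$ \emph{outer}, and call a cell of $H$ outer if it has an outer terminal. Outer cells are insertable and have no terminal in $A$. Obtain $H_0$ from $H$ by deleting the outer vertices and the non-terminal vertices of outer cells. By the choice of $\Delta$, the graph $H_0$ contains $Z_H$, and $H$ is the union of $H_0$ and the outer cells. These cells meet $H_0$ only in $Y$. Moreover, $H_0$ is finite. Indeed, since $H$ is connected, every component of $\Phi-B$ meeting $H_0$ is adjacent to the finite set $A\cup Y\cup(V(H)\setminus V(\Phi))$.

Lift the tails of our rays which start in $Y$. Each of their edges has an outer end, so the lifts meet $H_0$ only in their first vertices. By Lemma~\ref{lem:room}(1), they avoid the old realisation. List the vertices of $Y$ in each of the two sectors in the order of their rays. This defines $Y^-$ and $Y^+$ and proves (1).

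For (2), form a diagram with a node for each vertex of $Y$, each outer vertex and each outer cell, and link every cell to its terminals. Draw the node of a cell next to one of its outer terminals, inside the triangle if its clique is a triangle, and run its links alongside the edges of $H^\circ$ from that terminal. Edges with an outer end miss $\Delta$. So the diagram is a locally finite plane graph in our two sectors, and the links of each cell leave its node in the anticlockwise order of its terminals.

Add one more link from each $y\in Y$ to $\partial\Delta$. To draw it, follow the ray of $y$ backwards, and then if necessary an edge of $H^\circ$ meeting $\Delta$, until $\Delta$ is first reached. These links are disjoint and run along edges with no outer end, so they cross nothing. Together with the tails from $Y$, they form disjoint arcs from $\partial\Delta$ to infinity. Hence their feet on $\partial\Delta$ occur in the orders $Y^-$ and $Y^+$.

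Deform the diagram slightly so that, at each node, all links depart in the direction of increasing radius. We may also assume that each link has finitely many local extrema of the radius, and that all nodes and extrema occur at different radii. Now sweep each sector by a growing circle, and list the points at which the circle meets links in anticlockwise order. Initially this list is $Y^-$ or $Y^+$. It changes in one of four ways, to each of which we assign a move:
\begin{itemize}
\item at the node of a vertex, insert a star;
\item at the node of a cell, insert the appropriate rotation of the cell;
\item at a local minimum inside a link, insert a $2$-star;
\item at a local maximum inside a link, join two consecutive entries.
\end{itemize}
Each link is passed after finitely many moves, and the gadget vertices at its two ends have then been identified. The limit is the union of $H_0$ and the outer cells, glued along their common vertices, which is $H$.
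\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Begin with a realisation of a $1$-star, whose only purpose is to keep the bundle nonempty. At each stage, apply Lemmas~\ref{lem:room} and~\ref{lem:sweep} to add the finite part $H_0$ of a member $H\in\mathcal H$, with its two blocks of terminals. This member is new, because it avoids the current model. Then perform the next move, if there is one, for every block created so far. The blocks remain intervals of the list, and a move in one block does not change the others.

Every move is eventually performed, and branch sets only grow or merge as the moves prescribe. In the limit we obtain disjoint models of all the chosen members. Each vertex of $H_0$, and in particular each vertex of $Z_H$, lies in its own branch set.
\end{proof}

\section{Localising to one end}\label{sec:localise}

Let $G$ be a connected, locally finite graph. Suppose that the copies of $G$ in a graph $\Gamma$ form a rich family, but that there are not infinitely many disjoint ones. Then $\Gamma$ has no $K_\omega$ minor, since $G$ is countable. We reduce this situation to Theorem~\ref{thm:packing}, beginning with the concentration argument of \cite{And13,BI}.

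Delete copies of $G$ one at a time, for as long as this can be done leaving a rich family of copies. This process stops, so we may assume that no further copy can be deleted. For finite $X\subseteq V(\Gamma)$, only finitely many components of $\Gamma-X$ contain a copy. So one of them, $C(X)$, contains a rich family of copies. Every copy meets $C(X)$, as otherwise it could be deleted. It follows that $C(X)$ is unique, and that $C(X')\subseteq C(X)$ when $X\subseteq X'$.

Call a connected, locally finite subgraph $H\subseteq\Gamma$ \emph{split} if $V(H)$ is the disjoint union of sets $I$ and $O$, with finitely many edges of $H$ between them, such that $I$ is infinite and almost contained in every $C(X)$, while $O$ avoids some $C(X)$.

\begin{lemma}\label{lem:core}
Every rich family of split subgraphs has a rich subfamily $\mathcal H$ with the following property. There are a one-ended graph $\Lambda\subseteq\Gamma$ and, for each $H\in\mathcal H$, a connected induced subgraph $H^-$ of $H$ which contains $I$ and is a subgraph of $\Lambda$, such that the sets $V(H)\setminus V(H^-)$ avoid $\Lambda$ and each other.
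\end{lemma}

\begin{proof}
We construct finite sets $X_1\subseteq X_2\subseteq\cdots$ and connected, locally finite graphs $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$, each almost contained in every $C(X)$. Let $\Lambda_0$ be empty. At step $n$, choose $X_n$ to contain the first $n$ vertices of each earlier $\Lambda_i$ in some fixed enumeration. We also require $C(X_n)$ to avoid the set $O$ of every member chosen so far.

Choose $n$ disjoint members avoiding $X_n$. They lie in $C(X_n)$. The graph $\Lambda_{n-1}\cap C(X_n)$ has finitely many components. Join these components and the new members to a common vertex by finitely many paths in $C(X_n)$. For each new member $H$, only finitely many vertices of $O$ lie in $\Lambda_{n-1}$ or on these paths. Add these vertices to $I$, together with finitely many more, to obtain a connected induced subgraph $H^-$. Let $\Lambda_n$ be the union of $\Lambda_{n-1}$, the paths and the graphs $H^-$.

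Put $\Lambda:=\bigcup_n\Lambda_n$. Each vertex eventually belongs to $X_n$ and then receives no new edges, so $\Lambda$ is locally finite. For every $n$, the graph $\Lambda\cap C(X_n)$ is connected and cofinite in $\Lambda$, so $\Lambda$ is one-ended. The disjointness assertions hold by construction.
\end{proof}

We now prove Theorem~\ref{thm:main}. It implies Theorem~\ref{thm:finite}, since all ends of a graph with finitely many ends are isolated.

\main*

\begin{proof}
Suppose not, and take $\Gamma$ as above. Call an end of a copy of $G$ \emph{inner} if its rays have tails in every $C(X)$.

We first show that the copies with a non-linear inner end do not form a rich family. In each such copy, take a finite set of rays witnessing non-linearity. For each triple $R,R',R''$ of them, add infinitely many disjoint $R$--$R''$ paths avoiding $R'$, if the copy contains such paths. Then add finitely many paths to make the result $J$ connected. The graph $J$ is split, with $O=\emptyset$.

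If these graphs formed a rich family, Lemma~\ref{lem:core} would place a rich subfamily in a one-ended graph $\Lambda$. By Proposition~\ref{prop:escape}(2), two disjoint members $J,J'$ would be almost contained in the corresponding graph $\Phi$. Take a ray $S$ in $J'\cap\Phi$, and list the chosen rays of $J$ as $R_1,\dots,R_n$ in the cyclic order of their tails, starting after $S$. For $i<j<l$, every sufficiently distant $R_i$--$R_l$ path in $\Phi$ meets $R_j$ or $S$. Since $J$ avoids $S$, this contradicts the choice of the rays.

So the copies all of whose inner ends are isolated form a rich family. We claim that each such copy $H$ is split. Every inner end of $H$ lies in a one-ended component of $H-X$, for some finite $X$. Every other end lies in a component of some $H-X$ which avoids $C(X)$. By compactness of $H$ together with its ends, finitely many of these components cover all but finitely many vertices. Let $I$ be the union of those of the first kind, and let $O:=V(H)\setminus I$. There are finitely many edges between $I$ and $O$, the set $I$ is almost contained in every $C(X)$, and $O$ avoids some $C(X)$. Since $H$ meets every $C(X)$, the set $I$ is nonempty, and hence infinite. This proves the claim.

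Apply Lemma~\ref{lem:core} to these copies. Let $Z_H$ be the finite set of vertices of $H^-$ which have a neighbour in $H$ outside $H^-$. Theorem~\ref{thm:packing} gives disjoint models in $\Lambda$ of infinitely many of the graphs $H^-$, with each vertex of $Z_H$ in its own branch set. Adding the vertices of $H-H^-$ as singleton branch sets gives disjoint models of the corresponding copies $H$. So $\Gamma$ contains infinitely many disjoint $G$-minors, a contradiction.
\end{proof}

\section{Countably many ends}\label{sec:barrier}

It remains to prove Theorem~\ref{thm:barrier}. As in Carmesin's example \cite{Car23}, planarity of a grid will make the minors obstruct one another.

\barrier*

\begin{proof}
Suppose that the conclusion fails. By the graph minor theorem there is no infinite strictly decreasing sequence of minor-closed classes, so there is an infinite antichain. Index it as $\mathcal C_{n,s}$, with $n\geq1$ and $s\in\{1,2\}$.

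For each index $\alpha$, we define a one-ended graph $L_\alpha$, called a \emph{tag} of type $\alpha$. Start with a \emph{tube}, the Cartesian product of $K_5$ and a ray. Let $F_1,F_2,\dots$ list each graph of $\mathcal C_\alpha$ infinitely often. Attach the complete join $F_i*K_{11}$ to the $i$th layer of the tube by one edge. To \emph{hang} a tag at a vertex $v$ is to connect a new such graph to $v$ by one edge from its first layer.

We claim that, in a graph obtained by hanging tags on a graph with no $K_5$ minor, every copy of $L_\alpha$ is almost contained in a tag of type $\alpha$. The tube is $2$-connected, so its model restricts to a model in one block. This block is infinite and has a $K_5$ minor, so it is the tube of a tag, of type $\gamma$ say. Being one-ended, the copy is almost contained in this tag. Hence $F*K_{11}$ is a minor of $L_\gamma$ for every $F\in\mathcal C_\alpha$. The tube has tree-width at most $9$, so $F*K_{11}$ is a minor of a block $F'*K_{11}$ with $F'\in\mathcal C_\gamma$. Deleting any eleven vertices from $F*K_{11}$ leaves a graph containing $F$, so $F$ is a minor of $F'$. Thus $\mathcal C_\alpha\subseteq\mathcal C_\gamma$ and $\alpha=\gamma$, as claimed.

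Let $T$ be the tree obtained from a ray $x_1x_2\dots$ by joining each $x_n$ to the first vertex of a new ray $T_n$. Obtain $G$ from the Cartesian product of $T$ and $K_2$, on the vertex set $V(T)\times\{1,2\}$, by hanging a tag of type $(n,s)$ at every vertex of $T_n\times\{s\}$. Then $G$ is connected and locally finite, and has countably many ends, all thin. Let $G_n$ be obtained by deleting the ladder $T_n\times\{1,2\}$ and its tags. Its \emph{first} and \emph{second ports} are $(x_n,1)$ and $(x_n,2)$.

To define $\Gamma$, start with the quarter grid, whose bottom row has height $0$. For each $n\geq2$, attach $n$ graphs isomorphic to $G_n$, called \emph{docks}, side by side along the bottom row. The ports of each dock are identified with two consecutive vertices of this row, with the first port on the left, and different docks use disjoint pairs. For each $n\geq2$, also hang tags of types $(n,1)$ and $(n,2)$ at every grid vertex of height at most $2n$. Without its tags, $\Gamma$ is built from planar graphs by gluing along edges, so it has no $K_5$ minor and the claim applies.

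From the $2n$ ports of the docks $G_n$, run disjoint rays upwards and then to the right along the rows of heights $1,\dots,2n$. These supply the missing ladders and tags. So $\Gamma$ contains $n$ disjoint $G$-minors for every $n$.

Now let $H$ be any copy of $G$ in $\Gamma$. Let $A_s$ be the part of $H$ corresponding to $T\times\{s\}$ and its tags. Then $A_1$ and $A_2$ are disjoint and connected. For $v\in T_n\times\{s\}$, let $A_v$ be the part corresponding to $v$ and its tag. It is almost contained in a tag of $\Gamma$ of type $(n,s)$, its \emph{host}. A tag contains at most five disjoint rays, so it is the host of at most five such parts.

Say that $n$ is \emph{docked} at a dock $D$ if infinitely many of the $A_v$ with $v\in T_n\times\{1,2\}$ have their hosts in $D$. All but two of these avoid the ports and so lie in $D$. The part of $H$ corresponding to the $n$th ladder is one-ended, so it is then almost contained in $D$. Hence all but finitely many $A_v$ with $v$ in this ladder lie in $D$. It follows that $D$ is not one of the docks $G_n$, and that $A_s$ contains infinitely many vertices of the ray $T_n\times\{s\}$ of $D$, for both values of $s$.

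Suppose that there are indices docked at two different docks. Consider one of these docks $D$, isomorphic to $G_m$, with $n$ docked at it. Each edge of the ray of $T$ from $x_m$ through $T_n$ gives a cut of two edges in $\Gamma$, which both $A_1$ and $A_2$ must cross. So each of the two corresponding rays of $D$ lies entirely in $A_1$ or entirely in $A_2$, and therefore $A_s$ contains the $s$th port of $D$. The same holds at the other dock. The grid vertices of any connected subgraph of $\Gamma$ induce a connected subgraph of the grid, because the two ports of each dock are adjacent. We thus obtain disjoint paths in the grid joining interleaved pairs on the bottom row, which is impossible.

So all docked indices are docked at the same dock, and hence some index $n$ is not docked. Its hosts lie in infinitely many docks or include infinitely many tags hung on the grid. In either case, $H$ contains infinitely many grid vertices of height at most $2n$. Also, tags of type $(1,1)$ occur only in docks, so $H$ contains a port.

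Finally, suppose that $\Gamma$ contains infinitely many disjoint copies of $G$. One of them, $H$, contains a port $u$ and infinitely many grid vertices of height at most some $h$. Choose $h+2$ other copies, each with a port to the right of $u$. Then choose a vertex $v$ of $H$ of height at most $h$, further to the right than all these ports. A grid path on vertices of $H$ from $u$ to $v$, followed by the vertical segment from $v$ to the bottom row, separates these ports from infinity in the grid. Each of the $h+2$ copies has infinitely many grid vertices and avoids $H$, so it meets the segment. But the segment has at most $h+1$ vertices. Hence $G$ is not ubiquitous.
\end{proof}

\end{document}
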